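# Fix-Mahonian calculus: short proofs for the two transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han constructed two bijections of the symmetric group that preserve the number of fixed points and the derangement part, and that carry DEZ to DES and maz to maf, respectively. We give a short, self-contained proof of their theorem, for the same two maps. The first map turns out to be a product of involutions, and its property follows from one exchange lemma. The second is obtained by dealing the letters of a word to the two ends of a row, and its property follows from one count.

## 1. Introduction

The Fix-Mahonian calculus of Foata and Han [FH08] compares descent statistics on permutations having a given number of fixed points. Its basic result, Theorem 1.4 below, rests on two transformations of words, so we begin with words.

Let $0\le m\le n$ and $k=n-m$, and let $v=y_1\cdots y_m$ be a word with positive integer letters. The *shuffle class* $\mathrm{Sh}(0^kv)$ consists of the words $w=x_1\cdots x_n$ obtained by inserting $k$ zeros into $v$. Within its class, $w$ is determined by the set $\mathrm{Zero}\,w$ of positions of its zeros. Put
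$$\mathrm{DES}\,w=\{i<n: x_i>x_{i+1}\},\qquad \mathrm{maj}\,w=\sum_{i\in \mathrm{DES}\,w}i,$$
$$\mathrm{mafz}\,w=\sum_{i\in \mathrm{Zero}\,w}i-(1+\cdots+k)+\mathrm{maj}\,v .$$
If the $l$-th zero is in position $i$, it has $i-l$ positive letters on its left. Hence
$$\mathrm{mafz}\,w=\mathrm{inv}_0\,w+\mathrm{maj}\,v,\tag{1.1}$$
where $\mathrm{inv}_0\,w$ counts the pairs $i<j$ with $x_i>0=x_j$.

Suppose now that $v$ is a *derangement*, that is, a permutation of $1,\dots,m$ with $y_j\ne j$ for all $j$. Call the letter $y_j$ *excedent* if $y_j>j$ and *subexcedent* if $y_j<j$. It keeps that name in every shuffle. Let $\mathrm{DES}^\bullet w$ be the set of $i<n$ such that

1. $x_i>x_{i+1}>0$; or
2. $x_i$ is excedent and $x_{i+1}=0$; or
3. $x_i=0$ and $x_{i+1}$ is subexcedent.

The statements in [FH08] use the rise sets $\mathrm{RISE}$ and $\mathrm{RISE}^\bullet$. These are the complements of $\mathrm{DES}$ and $\mathrm{DES}^\bullet$ in $\{1,\dots,n\}$, so the two formulations are equivalent.

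*Example.* The derangement $v=4\,5\,2\,1\,3$ has subexcedent letters $1,2,3$. For $w=4\,0\,5\,2\,1\,0\,0\,3$ we find $\mathrm{DES}\,w=\{1,3,4,5\}$, $\mathrm{DES}^\bullet w=\{1,3,4,7\}$, $\mathrm{maj}\,w=13$ and $\mathrm{mafz}\,w=9+5=14$.

**Theorem 1.1.** *Let $v$ be a derangement. The map $\mathbf\Phi$ of Section 2 permutes $\mathrm{Sh}(0^kv)$, and every $w$ in that class satisfies*
$$\mathrm{DES}\,w=\mathrm{DES}^\bullet\,\mathbf\Phi(w).$$

**Theorem 1.2.** *Let $v$ be any word with positive letters, repetitions allowed. The map $\mathbf F_3$ of Section 4 permutes $\mathrm{Sh}(0^kv)$ and preserves the last letter, and every $w$ in that class satisfies*
$$\mathrm{maj}\,w=\mathrm{mafz}\,\mathbf F_3(w).$$

Both maps are displayed in Fig. 1 for the class $\mathrm{Sh}(0^2\,21)$.

| $w$ | $\mathbf\Phi(w)$ | $\mathrm{DES}\,w=\mathrm{DES}^\bullet\mathbf\Phi(w)$ | $\mathbf F_3(w)$ | $\mathrm{maj}\,w=\mathrm{mafz}\,\mathbf F_3(w)$ |
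|---|---|---|---|---|
| 0021 | 0021 | 3 | 2001 | 3 |
| 0201 | 0210 | 2 | 0201 | 2 |
| 0210 | 0201 | 2, 3 | 2100 | 5 |
| 2001 | 2100 | 1 | 0021 | 1 |
| 2010 | 2001 | 1, 3 | 2010 | 4 |
| 2100 | 2010 | 1, 2 | 0210 | 3 |

Fig. 1

We pass to permutations. Let $\sigma=\sigma(1)\cdots\sigma(n)\in\mathfrak S_n$ have $\mathrm{fix}\,\sigma=k$ fixed points. Replace each fixed point by $0$, and relabel the other letters $1,\dots,m$, keeping their relative order. The resulting word is $\mathrm{ZDer}\,\sigma$. Its positive letters form a derangement $\mathrm{Der}\,\sigma$, and a letter $\sigma(i)$ becomes excedent exactly when $\sigma(i)>i$. Define
$$\mathrm{DEZ}\,\sigma=\mathrm{DES}\,\mathrm{ZDer}\,\sigma,\qquad \mathrm{maz}\,\sigma=\mathrm{maj}\,\mathrm{ZDer}\,\sigma,\qquad \mathrm{maf}\,\sigma=\mathrm{mafz}\,\mathrm{ZDer}\,\sigma .$$
Let $\mathrm{des}\,\sigma$ and $\mathrm{dez}\,\sigma$ be the sizes of $\mathrm{DES}\,\sigma$ and $\mathrm{DEZ}\,\sigma$, and let $\mathrm{exc}\,\sigma=\#\{i:\sigma(i)>i\}$.

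**Proposition 1.3.** *The map $\mathrm{ZDer}$ sends $\mathfrak S_n$ bijectively to the union of the classes $\mathrm{Sh}(0^{n-m}v)$, where $v$ runs over the derangements of all orders $0\le m\le n$. Moreover, $\mathrm{DES}\,\sigma=\mathrm{DES}^\bullet\,\mathrm{ZDer}\,\sigma$.*

*Proof.* A permutation amounts to a set of fixed points together with a derangement of the remaining points. This gives the bijection.

Two adjacent fixed points never form a descent, and the relabelling preserves comparisons between non-fixed letters. If $i+1$ is fixed and $i$ is not, then $\sigma(i)>i+1$ is equivalent to $\sigma(i)>i$. If $i$ is fixed and $i+1$ is not, then $\sigma(i+1)<i$ is equivalent to $\sigma(i+1)<i+1$. We obtain exactly the three conditions defining $\mathrm{DES}^\bullet$. ∎

The two maps can therefore be transported to $\mathfrak S_n$:
$$\Phi=\mathrm{ZDer}^{-1}\circ\mathbf\Phi\circ\mathrm{ZDer},\qquad \mathrm F_3=\mathrm{ZDer}^{-1}\circ\mathbf F_3\circ\mathrm{ZDer}.$$

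**Theorem 1.4** (Foata–Han). *The maps $\Phi$ and $\mathrm F_3$ permute $\mathfrak S_n$, and for all $\sigma\in\mathfrak S_n$,*
$$(\mathrm{fix},\mathrm{DEZ},\mathrm{Der})\,\sigma=(\mathrm{fix},\mathrm{DES},\mathrm{Der})\,\Phi(\sigma),\tag{1.2}$$
$$(\mathrm{fix},\mathrm{maz},\mathrm{Der})\,\sigma=(\mathrm{fix},\mathrm{maf},\mathrm{Der})\,\mathrm F_3(\sigma),\tag{1.3}$$
$$(\mathrm{fix},\mathrm{maj},\mathrm{Der})\,\sigma=(\mathrm{fix},\mathrm{maf},\mathrm{Der})\,\mathrm F_3(\Phi^{-1}(\sigma)).\tag{1.4}$$

*Proof.* A map that permutes each shuffle class preserves fix and Der. So (1.2) follows from Theorem 1.1 and Proposition 1.3, and (1.3) follows from Theorem 1.2. By (1.2) we have $\mathrm{maj}\,\sigma=\mathrm{maz}\,\Phi^{-1}(\sigma)$, and (1.3) then gives (1.4). ∎

Since $\mathrm{exc}\,\sigma=\mathrm{exc}\,\mathrm{Der}\,\sigma$, both maps also preserve exc.

**Corollary 1.5.** *On $\mathfrak S_n$, the triple $(\mathrm{fix},\mathrm{dez},\mathrm{maz})$ has the distribution of $(\mathrm{fix},\mathrm{des},\mathrm{maj})$. The triples $(\mathrm{fix},\mathrm{exc},\mathrm{maz})$ and $(\mathrm{fix},\mathrm{exc},\mathrm{maf})$ both have the distribution of $(\mathrm{fix},\mathrm{exc},\mathrm{maj})$.*

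The two classical distributions are known from Gessel and Reutenauer [GR93] and from Shareshian and Wachs [SW07]. The statistic maf, and a first bijection with property (1.4), are due to Clarke, Han and Zeng [CHZ97]. Wachs [Wa89] found the distribution of maj for a given derangement part by means of the shuffle formula of Garsia and Gessel [GG79], and Chen and Xu [CX08] rederived it with labeled partitions.

Recently Adin, Elizalde, Gessel and Roichman [AEGR26] proved a theorem on shuffles of cycles that contains the equidistribution behind (1.2). Their proof goes through the Gessel–Reutenauer necklaces, and their bijections preserve a condition $\mathrm{DES}\subseteq S$ rather than the descent set itself. Ji [Ji26] uses sliding moves close to those of [FH08], again defined by cases.

Three ideas below are borrowed. Ranking the fixed points between the subexcedent and the excedent letters is due to Wachs [Wa89]. Lemma 3.1 is a form of the involution of Baker-Jarvis and Sagan [BS20, §3]. For $v=1^m$ the map $\mathbf F_3$ is Foata's second fundamental transformation [Fo68] on binary words, which Sagan and Savage [SS12] described without recursion.

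What we add is that $\mathbf\Phi$ is itself a product of such involutions, and that $\mathbf F_3$ has a one-line description for every $v$. The first fact removes the separate inverse, the four-case factorization and the junction lemma of [FH08, §§2–3]. The second removes the three-case induction and the auxiliary maps of [FH08, §4]. No outside result is used in the proofs.

Section 2 defines $\mathbf\Phi$, Section 3 completes the proof of Theorem 1.1, and Section 4 proves Theorem 1.2. Propositions 2.1 and 4.1 serve only to confirm that our maps are those of [FH08].

## 2. The bijection $\mathbf\Phi$ as a product of involutions

Fix a derangement $v$, with subexcedent letters $s_1<\cdots<s_r$ and excedent letters $e_1<\cdots<e_{m-r}$. We shall need the following fact.

(2.1) *If one of $y_j,y_{j+1}$ is excedent and the other is subexcedent, the excedent one is the larger.*

Indeed, either $y_j<j<j+1<y_{j+1}$, or $y_j\ge j+1>y_{j+1}$.

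Name the zeros of each $w\in\mathrm{Sh}(0^kv)$ as $0_1,\dots,0_k$ from left to right. For a positive letter $y$, let $\tau_{l,y}$ *swap $0_l$ and $y$ if they are neighbours in $w$, and do nothing otherwise.* This never changes the relative position of two zeros or of two positive letters, so $\tau_{l,y}$ is an involution of $\mathrm{Sh}(0^kv)$. Composing from right to left, put
$$\phi_l=\tau_{l,s_r}\cdots\tau_{l,s_2}\,\tau_{l,s_1},\qquad \mathbf\Phi=\phi_1\phi_2\cdots\phi_k .$$
As a product of involutions, $\mathbf\Phi$ is a bijection. Its inverse is the same product in reverse order.

*Example.* For the word of Section 1, three swaps take place:
$$4\,0\,5\,2\,1\,0\,0\,3\ \xrightarrow{\tau_{3,3}}\ 4\,0\,5\,2\,1\,0\,3\,0\ \xrightarrow{\tau_{2,1}}\ 4\,0\,5\,2\,0\,1\,3\,0\ \xrightarrow{\tau_{2,2}}\ 4\,0\,5\,0\,2\,1\,3\,0=\mathbf\Phi(w).$$
The last word has $\mathrm{DES}^\bullet=\{1,3,4,5\}=\mathrm{DES}\,w$.

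**Proposition 2.1.** *The map $\mathbf\Phi$ coincides with that of* [FH08, §2].

*Proof.* There $\mathbf\Phi$ is the same product of maps $\phi_l$, defined by three cases that amount to the following rule. If $0_l$ has no subexcedent neighbour, it stays. Otherwise it moves toward its smallest subexcedent neighbour, and jumps over the longest string of subexcedent letters that starts there and increases in the direction of motion. (In [FH08] only the largest letter of the string is required to be subexcedent. By (2.1) this is equivalent.)

In our product, the letters $s_1,\dots,s_r$ each get one turn, in increasing order. So the first letter that $0_l$ crosses is its smallest subexcedent neighbour, if it has one. After crossing a letter $y$ it cannot go back, since the turn of $y$ is over. It crosses the next letter exactly when that letter's turn is still to come, that is, when the letter is subexcedent and larger than $y$. This is the same rule. ∎

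## 3. Proof of $\mathrm{DES}\,w=\mathrm{DES}^\bullet\,\mathbf\Phi(w)$

With its zeros named, $w$ has $n$ distinct letters. For a total order $\prec$ on these letters, let $\mathrm{DES}_\prec\,w=\{i<n:x_{i+1}\prec x_i\}$.

**Lemma 3.1.** *Suppose that no letter lies between $0_l$ and $y$ in the order $\prec$. Let $\prec'$ be the order in which these two letters have traded places. Then*
$$\mathrm{DES}_\prec\,w=\mathrm{DES}_{\prec'}\,\tau_{l,y}(w).$$

*Proof.* The two orders disagree only on the pair $\{0_l,y\}$. If these letters are not neighbours in $w$, the word is unchanged and that pair is never compared. If they are neighbours, they trade places both in the word and in the order, so the rank of the letter in each position is unchanged. ∎

For $0\le l\le k$, let $\prec_l$ be the order that lists the letters increasingly as
$$0_1,\dots,0_l,\quad s_1,\dots,s_r,\quad 0_{l+1},\dots,0_k,\quad e_1,\dots,e_{m-r}.$$
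To go from $\prec_l$ to $\prec_{l-1}$, the letter $0_l$ trades places with $s_1$, then with $s_2$, and so on up to $s_r$. Applying the lemma at each step gives $\mathrm{DES}_{\prec_l}\,w=\mathrm{DES}_{\prec_{l-1}}\,\phi_l(w)$ for every $w$. Taking $l=k,\dots,1$ in turn, we get
$$\mathrm{DES}_{\prec_k}\,w=\mathrm{DES}_{\prec_0}\,\mathbf\Phi(w).$$

It remains to identify the two sides. In both orders, neighbouring zeros never form a descent, and by (2.1) neighbouring positive letters compare as they do in the integers. In $\prec_k$ the zeros lie below all positive letters, so $\mathrm{DES}_{\prec_k}=\mathrm{DES}$. In $\prec_0$ they lie above the subexcedent letters and below the excedent ones, so $\mathrm{DES}_{\prec_0}=\mathrm{DES}^\bullet$. Theorem 1.1 is proved. ∎

## 4. The transformation $\mathbf F_3$ without recursion

Now let $v$ be any word with positive letters, and let $w\in\mathrm{Sh}(0^kv)$. Write $p_i$ and $z_i$ for the numbers of positive letters and of zeros in $x_1\cdots x_i$, so that $p_i+z_i=i$. Call $i$ *marked* if
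$$i<n,\qquad p_i\ge1\qquad\text{and}\qquad x_{i+1}<y_{p_i}.$$
In other words, $x_{i+1}$ is smaller than the last positive letter before it.

*Deal $x_1,\dots,x_n$ in turn into a row, putting $x_i$ at the left end if $i$ is marked and at the right end otherwise.* Define $\mathbf F_3(w)$ to be the word of $\mathrm{Sh}(0^kv)$ whose zeros are in the same positions as those of the row.

*Example.* For $w=4\,0\,5\,2\,1\,0\,0\,3$ the marked indices are $1,3,4,5,6$. The row is $x_6x_5x_4x_3x_1x_2x_7x_8=0\,1\,2\,5\,4\,0\,0\,3$. Hence $\mathbf F_3(w)=0\,4\,5\,2\,1\,0\,0\,3$, and $\mathrm{mafz}\,\mathbf F_3(w)=8+5=13=\mathrm{maj}\,w$.

*Proof of Theorem 1.2.* Since $n$ is not marked, $\mathbf F_3(w)$ ends in $0$ if and only if $w$ does. Otherwise both words end in $y_m$. So the last letter is preserved.

The word $\mathbf F_3(w)$ shows where the zeros of the row are, and this is enough to undo the deal. Suppose $x_n,\dots,x_{i+1}$ have been recovered and removed from the row. Then $p_i$ is known, so we know whether $i$ is marked, and hence at which end $x_i$ lies. If that end holds a zero, then $x_i=0$; otherwise $x_i=y_{p_i}$. Thus $\mathbf F_3$ is an injection of a finite set into itself, and so a bijection.

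Let $M$ be the set of marked indices and let $Z=\mathrm{Zero}\,w$. By the definition of a mark, $M\setminus Z=\mathrm{DES}\,w$. Dealing $x_i$ increases $\mathrm{inv}_0$ of the row by $z_i$ if a positive letter goes to the left, by $p_i$ if a zero goes to the right, and by nothing otherwise. So (1.1) gives
$$\mathrm{mafz}\,\mathbf F_3(w)=\sum_{i\in M\setminus Z}z_i+\sum_{i\in Z\setminus M}p_i+\mathrm{maj}\,v.\tag{4.1}$$

An index $i<n$ with $p_i\ge1$ is marked exactly when either $x_{i+1}=0$, in which case $p_i=p_{i+1}$, or $x_{i+1}=y_{p_i+1}$ with $p_i\in\mathrm{DES}\,v$. Each descent of $v$ occurs once in this way, and so does each zero that has a positive letter somewhere on its left. Therefore
$$\sum_{i\in M}p_i=\sum_{i\in Z}p_i+\mathrm{maj}\,v .$$
Cancel the terms indexed by $M\cap Z$ and substitute in (4.1):
$$\mathrm{mafz}\,\mathbf F_3(w)=\sum_{i\in M\setminus Z}(z_i+p_i)=\sum_{i\in\mathrm{DES}\,w}i=\mathrm{maj}\,w.\qquad∎$$

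The marks depend only on $\mathrm{Zero}\,w$ and $\mathrm{DES}\,v$, and hence so does $\mathrm{Zero}\,\mathbf F_3(w)$. This recovers [FH08, Proposition 4.1].

**Proposition 4.1.** *The map $\mathbf F_3$ coincides with that of* [FH08, §4].

*Proof.* There $\mathbf F_3$ fixes one-letter words, and $\mathbf F_3(ub)$, for a letter $b$, is obtained by appending $b$ to $\mathbf F_3(u)$. If $b$ is smaller than the last positive letter of $u$, the word $\mathbf F_3(u)$ is modified first. When it ends in $0$, that zero is moved to the front. When it ends in a positive letter, each block of zeros is moved one place to the right. Either way, the positions of the zeros are shifted cyclically by one step to the right.

In our definition, appending $b$ to $u=x_1\cdots x_{n-1}$ changes no mark below $n-1$, and it marks $n-1$ under exactly the same condition on $b$. When that happens, $x_{n-1}$ goes from the right end of the row of $u$ to its left end, which is the same cyclic shift. So the two maps obey the same recursion. ∎
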